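\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The VC-dimension of nilprogressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\nn}{\mathfrak n}

\begin{document}
\maketitle

\begin{abstract}
We determine when the nilprogressions of rank $r$ and step $s$ have bounded VC-dimension, answering questions of Conant, Iplik\c{c}i Arodirik, Ozawa and Zeng. They do so exactly when $r=1$, or $s=1$ and $r\leq 3$, or $r=s=2$. Boundedness fails for generalized arithmetic progressions of rank $4$ in $\Z$, and for nilprogressions of step $2$ in normal form. We also prove that every finite approximate group is commensurable with one of bounded VC-dimension.
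\end{abstract}

\section{Introduction and preliminaries}

We begin with the problem and what was known about it, then state the results, and end the section with definitions and a few standard tools.

The {\em VC-dimension} $\VC(A)$ of a subset $A$ of a group is the Vapnik--Chervonenkis dimension of the family of its left translates. Sets of bounded VC-dimension (also called $NIP$ sets) satisfy strong structure theorems. In a finite group such a set is close to a union of boundedly many translates of a Bohr set in a subgroup \cite{Sisask}, \cite{CPT}. Conant and Pillay \cite{CP} proved that in an arbitrary group, a finite set of bounded VC-dimension and small tripling is close to a union of boundedly many translates of a coset nilprogression. This nilprogression has bounded rank and step, and is in the normal form of Breuillard, Green and Tao \cite{BGT}.

Bohr sets have bounded VC-dimension, so in a finite group the approximating sets belong to the class being approximated. Conant, Iplik\c{c}i Arodirik, Ozawa and Zeng \cite[Section 3.3]{CIOZ} asked whether this remains true in general:

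\begin{quote}
Is the VC-dimension of a nilprogression bounded in terms of its rank and step?
\end{quote}

They pointed out that even the abelian case was unsettled. They also proposed a weaker version, where the nilprogression is in $C$-normal form and the bound may depend on $C$, and a stronger one, for progressions in arbitrary groups. The earlier results were all positive. Sisask \cite[Proposition 4.11]{Sisask} gave a bound for sufficiently proper generalized arithmetic progressions, and \cite{CIOZ} gives bounds for the progressions on the standard generators of the Heisenberg group and of a free group.

All three versions of the question have a negative answer. For the main one we find the exact dividing line.

\begin{Theorem}\label{A}
Let $r,s\geq 1$. The nilprogressions of rank $r$ and step $s$ have uniformly bounded VC-dimension if and only if $r=1$, or $s=1$ and $r\leq 3$, or $r=s=2$.

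Moreover, for an absolute constant $c>0$ there are arbitrarily large generalized arithmetic progressions $P\subseteq\Z$ of rank $4$ with $\VC(P)\geq c\log|P|$.
\end{Theorem}

Every finite nonempty set $A$ has $\VC(A)\leq 1+\log_2|A|$, so the last bound has the largest possible order. The examples behind Theorem \ref{A} are far from proper, and one might hope that normal form excludes such behaviour. It does so in step $1$ (Corollary \ref{abeliannf}), but not in step $2$.

\begin{Theorem}\label{B}
There are a torsion-free nilpotent group of step $2$ and elements $u_1,\dots,u_{10}$ of it such that, for every $N\geq 1$, the nilprogression
$$P_N=P(u_1,\dots,u_{10};\,N,N,N,N,N,\,N^2,N^2,N^2,N^2,N^2)$$
is in $243$-normal form and $\VC(P_N)\geq\lfloor\log_2N\rfloor$.
\end{Theorem}

Again the order is optimal, as $|P_N|=O(N^{15})$. What survives of the question is true up to commensurability, with no normal form assumption.

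\begin{Theorem}\label{C}
For all $r,s$ there is $M$ with the following property. If $P$ is a coset nilprogression of rank $r$ and step $s$, then there is a symmetric set $Q$ with $1\in Q\subseteq P^M$ and $\VC(Q)\leq M$, such that each of $P$ and $Q^2$ is covered by $M$ left translates of $Q$.
\end{Theorem}

In section 2 we prove the positive half of Theorem \ref{A}. The main tool is the flatness theorem, which was applied to lattice translates of polytopes by Kannan \cite{Kannan}.

In section 3 we treat the three minimal negative cases $(r,s)=(2,3)$, $(4,1)$ and $(3,2)$. The last two use continued fractions. These were used earlier by Nguyen and Pak \cite{NP} to construct short $\exists\forall$ Presburger formulas of large VC-dimension.

In section 4 we prove Theorem \ref{B}, by finding division with remainder on a face of $P_N$. The idea of reading multiplication of integers from commutators goes back to Mal'cev \cite{Malcev}.

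In section 5 we prove Theorem \ref{C} and apply it to approximate groups. The comparison of a nilprogression with a convex body in a Lie algebra follows \cite{BG} and \cite{Tointon}, and the treatment of the kernel is in the spirit of the properness theorem of Tessera and Tointon \cite{TT}. We include the proofs of what we need.

\vspace{2mm}
\noindent
We write $[k]=\{1,\dots,k\}$. Subscripts in $O(\cdot)$ list the parameters on which the constant may depend. The following definitions are from \cite{BGT}; see also \cite[Section 3.2]{CP}.

\begin{Definition}\label{defs}
Let $u_1,\dots,u_r$ be elements of a group and $N_1,\dots,N_r\geq 0$.
\newline
(i) $P(u;N)=P(u_1,\dots,u_r;N_1,\dots,N_r)$ is the set of values of words in the $u_i^{\pm1}$ in which $u_i$ and $u_i^{-1}$ together occur at most $N_i$ times, for each $i$. It is a {\em nilprogression of rank $r$ and step $s$} if the $u_i$ generate a nilpotent group of class at most $s$. When $s=1$ it is a {\em generalized arithmetic progression}.
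\newline
(ii) A {\em coset nilprogression} of rank $r$ and step $s$ is a set $P=P(u;N)H$, where $H$ is a finite subgroup normalized by the $u_i$, and the images of the $u_i$ modulo $H$ generate a nilpotent group of class at most $s$.
\newline
(iii) For an integer $C\geq1$, $P(u;N)$ is in {\em $C$-normal form} if
\begin{itemize}
\item $[u_i^{\pm1},u_j^{\pm1}]\in P\big(u_{j+1},\dots,u_r;\frac{CN_{j+1}}{N_iN_j},\dots,\frac{CN_r}{N_iN_j}\big)$ whenever $i<j$,
\item the products $u_1^{n_1}\cdots u_r^{n_r}$ with $|n_i|\leq N_i/C$ are distinct, and
\item $|P(u;N)|$ is within a factor $C$ of $\prod_i(2\lfloor N_i\rfloor+1)$.
\end{itemize}
\end{Definition}

Rounding the $N_i$ down does not change $P(u;N)$, so we generally take them to be integers.

For a relation $R(x,y)$, let $\VC(R)$ be the supremum of those $k$ for which there are $x_1,\dots,x_k$ and $y_S$ ($S\subseteq[k]$) such that $R(x_i,y_S)$ holds iff $i\in S$. So $\VC(A)$ is the VC-dimension of the relation $yx\in A$. The logarithmic upper bound above holds because the $2^{k-1}$ elements $y_S$ with $1\in S$ are distinct and lie in $Ax_1^{-1}$. See \cite{Simon} for the following.

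\begin{Fact}\label{VC}
(i) Passing from $R(x,y)$ to $R(f(x),g(y))$, for any functions $f,g$, does not increase the VC-dimension.
\newline
(ii) A Boolean combination of $n$ relations of VC-dimension at most $d$ has VC-dimension $O_{n,d}(1)$.
\newline
(iii) Exchanging $x$ and $y$ in a relation of VC-dimension $d$ gives a relation of VC-dimension less than $2^{d+1}$.
\newline
(iv) If $\phi(x,y,z)$ is a first order formula of the ordered field $\R$, then the relations $\phi(x,y,c)$, for real tuples $c$, have uniformly bounded VC-dimension.
\end{Fact}

In particular $\VC(gAh)=\VC(A)$ and $\VC(A^{-1})<2^{\VC(A)+1}$, and taking the preimage under a surjective homomorphism preserves VC-dimension. For images we use the next lemma, a variant of an observation in \cite{Sisask}.

\begin{Lemma}\label{lift}
Let $\pi:\Gamma\to G$ be a homomorphism with kernel $\Lambda$, and $B\subseteq\Gamma$.
\newline
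(i) If $A\subseteq\Gamma$ and $B\Lambda$ have the same intersection with $BB^{-1}B$, then $\VC(\pi B)\leq\VC(A)+1$.
\newline
(ii) If $\VC(B)\leq d$ and $|\Lambda\cap B^{-1}BB^{-1}B|\leq n$, then $\VC(\pi B)=O_{n,d}(1)$.
\end{Lemma}
\begin{proof}
(i) Put $Q=\pi B$, and let $x_i$, $y_S$ witness $\VC(Q)\geq k+1$. Let $g=y_{[k+1]}$. Replacing $x_i$ by $gx_i$ and $y_S$ by $y_Sg^{-1}$, we may assume that every $x_i$ is in $Q$. Then $y_{S\cup\{k+1\}}\in QQ^{-1}$ for all $S\subseteq[k]$. Lift $x_1,\dots,x_k$ to $B$ and the elements $y_{S\cup\{k+1\}}$ to $BB^{-1}$. The products of the lifts lie in $BB^{-1}B$, so the lifts witness $\VC(A)\geq k$.
\newline
(ii) Apply (i) to $A=B(\Lambda\cap B^{-1}BB^{-1}B)$, which is a union of at most $n$ right translates of $B$.
\end{proof}

Applied to an inclusion, (i) shows that enlarging the ambient group raises the VC-dimension by at most $1$. It follows that Theorem \ref{A} holds for coset nilprogressions as well.

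\section{The bounded cases}

Here we show that the VC-dimension is bounded for $(r,s)=(3,1)$ and $(2,2)$. The first case contains all nilprogressions of rank $1$. We need Khinchine's flatness theorem (see \cite{KL}) in dimension at most $3$.

\begin{Fact}\label{flat}
There is a constant $\omega$ with the following property. Let $\Lambda$ be a lattice in a real vector space $V$ of dimension at most $3$, and let $K\subseteq V$ be nonempty, compact and convex, with $K+\Lambda\neq V$. Then there is a linear form $w$ on $V$ with $w(\Lambda)=\Z$ and $\max_Kw-\min_Kw\leq\omega$.
\end{Fact}

The case where $K$ has empty interior follows from the usual statement by enlarging $K$ slightly.

\begin{Proposition}\label{polytope}
Let $K\subseteq\R^3$ be a compact polytope defined by at most $f$ linear inequalities, and let $\Lambda$ be a discrete subgroup of $\R^3$. Then $\VC(K+\Lambda)=O_f(1)$.
\end{Proposition}
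\begin{proof}
We use induction on the rank of $\Lambda$. Rank $0$ is given by Fact \ref{VC}(iv). Each of the other cases rests on the following.

\vspace{2mm}
\noindent
{\em Claim.} Let $K'\subseteq\R^3$, and let $w$ be a linear form with $w(\Lambda)=\Z$ and $w(K')\subseteq[c,c+\ell]$. Put $\Lambda'=\Lambda\cap\ker w$. Then $\VC(K'+\Lambda)$ is bounded in terms of $\ell$ and $\VC(K'+\Lambda')$.
\newline
{\em Proof of Claim.} Choose $v\in\Lambda$ with $w(v)=1$, so $\Lambda=\Lambda'\oplus\Z v$. Put $\bar x=x-\lfloor w(x)\rfloor v$, so that $0\leq w(\bar x)<1$. Then $x+y\in K'+\Lambda$ iff $\bar x+\bar y+jv\in K'+\Lambda'$ for some integer $j$. Any such $j$ satisfies $c-2<j\leq c+\ell$. So the relation is a union of at most $\ell+3$ relations, each of VC-dimension at most $\VC(K'+\Lambda')$. The claim is proved.

\vspace{2mm}
\noindent
{\em Rank 1.} Let $\Lambda=\Z v$. Each point of $K+\Lambda$ is congruent modulo $\Lambda$ to some $x\in K$ with $x-v\notin K$. Then $x-v$ violates a defining inequality $\phi\geq c_\phi$ of $K$, and necessarily $\phi(v)>0$. Hence $K+\Lambda$ is the union, over the defining inequalities with $\phi(v)>0$, of the sets $K_\phi+\Lambda$, where
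$$K_\phi=\{x\in K:\phi(x)\leq c_\phi+\phi(v)\}.$$
Apply the Claim to $K_\phi$ with $w=\phi/\phi(v)$ and $\ell=1$.

\vspace{2mm}
\noindent
{\em Rank 2.} Let $V$ be the span of $\Lambda$, let $h$ be a linear form with kernel $V$, and put $K_t=K\cap h^{-1}(t)$ for $t\in h(K)$. For a linear form $w$ on $V$ let $d_w(t)$ be the maximum of $w$ on $K_t-K_t$. This is a nonnegative concave function of $t$. Therefore
$$I=\{t\in h(K): d_w(t)>\omega\text{ for all }w\text{ with }w(\Lambda)=\Z\}$$
is an interval, possibly empty. By Fact \ref{flat}, $K+\Lambda$ contains $h^{-1}(I)$.

The set $h(K)\setminus I$ has at most two components. Let $J$ be the closure of one of them, and put $K_J=K\cap h^{-1}(J)$. The midpoint $t$ of $J$ is not in $I$, so $d_w(t)\leq\omega$ for some $w$ with $w(\Lambda)=\Z$. By concavity and nonnegativity, $d_w\leq 2\omega$ on all of $J$. Take a segment in $K$ joining the slices over the two endpoints of $J$, and extend $w$ to $\R^3$ so that it is constant on this segment. (If $J$ is a point, take any extension.) Every slice of $K_J$ meets the segment, so $w(K_J)$ lies in an interval of length $4\omega$. The Claim and the rank $1$ case bound $\VC(K_J+\Lambda)$.

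Finally $K+\Lambda$ is the union of $h^{-1}(I)$ and the at most two sets $K_J+\Lambda$.

\vspace{2mm}
\noindent
{\em Rank 3.} If $K+\Lambda=\R^3$ there is nothing to prove. Otherwise use Fact \ref{flat}, the Claim, and the rank $2$ case.
\end{proof}

\begin{Corollary}\label{rank3}
Let $n\leq 3$, let $K\subseteq\R^n$ be a compact polytope defined by at most $f$ inequalities, and let $\pi:\Z^n\to G$ be a homomorphism. Then $\VC(\pi(K\cap\Z^n))=O_f(1)$. In particular generalized arithmetic progressions of rank at most $3$ have bounded VC-dimension.
\end{Corollary}
\begin{proof}
Apply Lemma \ref{lift}(i) to $B=K\cap\Z^n$ and $A=(K+\ker\pi)\cap\Z^n$.
\end{proof}

Let $\mathbb H$ be the Heisenberg group, that is, $\Z^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').$$
It is free nilpotent of class $2$ on $\tilde a=(1,0,0)$ and $\tilde b=(0,1,0)$.

\begin{Fact}[{\cite[Theorem 1.2]{CIOZ}}]\label{heis}
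For all $N_1,N_2$ we have $\VC(P(\tilde a,\tilde b;N_1,N_2))\leq 267$ in $\mathbb H$.
\end{Fact}

\begin{Proposition}\label{twotwo}
Nilprogressions of rank $2$ and step $2$ have bounded VC-dimension.
\end{Proposition}
\begin{proof}
Let $P=P(a,b;N_1,N_2)$. We may assume that $a,b$ generate the ambient group $G$.

Suppose first that one of the lengths, say $N_2$, is at most $1$. If $N_2=0$, Corollary \ref{rank3} applies. If $N_2=1$, then $P$ is the union, over $e\in\{0,1,-1\}$, of the sets
$$\{a^ib^ea^j:|i|+|j|\leq N_1\}=b^e\,\{(b^{-e}ab^e)^ia^j:|i|+|j|\leq N_1\}.$$
As $b^{-e}ab^e$ commutes with $a$, Corollary \ref{rank3} applies to each of them.

So assume $N_1,N_2\geq 2$. Let $\pi:\mathbb H\to G$ send $\tilde a,\tilde b$ to $a,b$, let $\Lambda=\ker\pi$, and put $B=P(\tilde a,\tilde b;N_1,N_2)$. Let $m\geq0$ be such that $\Lambda$ meets the centre of $\mathbb H$ in the group generated by $(0,0,m)$. If $(x,y,z)\in\Lambda$, then taking commutators with $\tilde a$ and $\tilde b$ shows that $x,y\in m\Z$. So if $m=0$ then $\Lambda$ is trivial, and we are done by Fact \ref{heis}.

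\vspace{2mm}
\noindent
Case (i): $m>N_1N_2/16$. An element $(x,y,z)$ of $B^4$ has $|x|\leq4N_1$, $|y|\leq 4N_2$ and $|z|\leq16N_1N_2$. If it lies in $\Lambda$, then $x$ and $y$ are multiples of $m$, and they determine $z$ modulo $m$. Hence $|\Lambda\cap B^4|=O(1)$. As $B$ is symmetric, Lemma \ref{lift}(ii) and Fact \ref{heis} give the bound.

\vspace{2mm}
\noindent
Case (ii): $1\leq m\leq N_1N_2/16$. Let $|x|\leq N_1$ and $|y|\leq N_2$. There is a word with exponent sums $x,y$ which uses $N_1$ or $N_1-1$ letters $\tilde a^{\pm1}$, and $N_2$ or $N_2-1$ letters $\tilde b^{\pm1}$. We can order its letters so that it has a subword $\tilde a^{\pm p}\tilde b^{\pm q}$ with $p\geq N_1/4$ and $q\geq N_2/4$. Shuffling these two blocks produces $pq+1>m$ consecutive values of the last coordinate. So $P$ is a union of cosets of $[G,G]$, and is the full preimage of a generalized arithmetic progression of rank $2$ in $G/[G,G]$. Now use Corollary \ref{rank3}.
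\end{proof}

\section{The unbounded cases}

A nilprogression of rank $r$ and step $s$ is also one of any larger rank and step, as we can add trivial generators. So to finish the proof of Theorem \ref{A} it is enough to consider $(r,s)=(2,3)$, $(4,1)$ and $(3,2)$. We start with the simplest.

\begin{Proposition}\label{twothree}
For every $k$ there is a nilprogression of rank $2$ and step $3$ with VC-dimension at least $k$.
\end{Proposition}
\begin{proof}
Let $m=\ell_1\cdots\ell_k$ be a product of distinct odd primes, $R=(\Z/m\Z)[T]/(T^3)$, and $\tau=1+T$. Note that $\tau^m=1$, since $m$ is odd. Let $G=R\rtimes\Z$, with $(f,n)(f',n')=(f+\tau^nf',n+n')$. This group is nilpotent of class at most $3$. Put $a=(0,1)$, $b=(1,0)$ and $P=P(a,b;m,1)$. The elements of $P$ with second coordinate $m$ are $(0,m)$ and $(\pm\tau^p,m)$ for $0\leq p\leq m$.

For integers $p,q\geq0$ consider
$$(\tau^q-1,0)\,(\tau^p,m)=(\tau^p+\tau^q-1,m).$$
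Comparing the coefficients of $1$ and $T$, we see that this lies in $P$ iff $\tau^p+\tau^q-1=\tau^{p+q}$. The difference of the two sides is $(\tau^p-1)(\tau^q-1)=pqT^2$, so the condition is that $m$ divides $pq$. For $p=m/\ell_i$ and $q=\prod_{j\in S}\ell_j$, this holds iff $i\in S$.
\end{proof}

The other two cases depend on the even distribution of the multiples of one Fibonacci number modulo the next. An {\em interval of length $s$} in $\Z/m\Z$ is a set $\{x,x+1,\dots,x+s\}$.

\begin{Lemma}\label{fib}
Let $\theta<m$ be consecutive Fibonacci numbers, and $1\leq t<m$.
\newline
(i) If $s\geq s'+6m/t$, then every interval of length $s$ in $\Z/m\Z$ contains $\{\theta Y,\dots,\theta Y+s'\}$ for some $1\leq Y\leq t$.
\newline
(ii) If $0\leq Y<Y'\leq t$, then $\theta Y$ and $\theta Y'$ are at distance at least $m/(3t)$ modulo $m$.
\end{Lemma}
\begin{proof}
Take consecutive Fibonacci numbers $F^-,F,F^+$ with $F\leq t<F^+$. Then $F^+\leq 2F$ and $F^+\leq m$. The fractions $F^-/F$ and $F/F^+$ are consecutive convergents of $\alpha=\theta/m=[0;1,\dots,1]$, so
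$$\frac1{F+F^+}\leq|F\alpha-F^-|\leq\frac1{F^+}.$$
(i) For $1\leq Y\leq F$ the point $Y\alpha$ is within $1/F$ of $YF^-/F$, and the latter points run through all multiples of $1/F$ in $\R/\Z$. So every closed arc of length $3/F$ contains one of these points $Y\alpha$. As $3/F<6/t$, the statement follows.
\newline
(ii) By the best approximation property of convergents, the distance from $(Y'-Y)\alpha$ to $\Z$ is at least $|F\alpha-F^-|\geq 1/(3F)\geq 1/(3t)$.
\end{proof}

\begin{Proposition}\label{fourone}
For every $k\geq1$ there is a generalized arithmetic progression $P\subseteq\Z$ of rank $4$ with $\VC(P)\geq k$ and $\log|P|=O(k)$.
\end{Proposition}
\begin{proof}
Let $m$ be the least Fibonacci number with $m\geq200^{2k+1}$, and let $\theta$ be its predecessor. For $i\in[k]$ put
$$t_i=200^i,\qquad s_i=\lfloor m/(20t_i)\rfloor,\qquad J_i=s_i+t_i+1.$$
Then $s_i\geq t_i+2$, so $J_i<2s_i<m$.

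We first work in $\Z^2$. Let $\Sigma$ be the set of combinations of
$$(m,0),\quad(m+1,0),\quad(\theta,1),\quad(0,1)$$
with integer coefficients in $[0,2m]$. This is a translate of the progression on these four generators with all lengths $m$. Put $x_i=(J_im,t_i)$. For an integer $0\leq\delta<m$, we have $x_i+(\delta,0)\in\Sigma$ iff
$$J_im+\delta=jm+X+\theta Y\quad\text{for some integers }0\leq X\leq j,\ 0\leq Y\leq t_i.\eqno(*)$$
Indeed the coefficients are $j-X$, $X$, $Y$ and $t_i-Y$. Their upper bounds are automatic, since $(*)$ forces $j\leq J_i$.

\vspace{2mm}
\noindent
{\em Claim.} Suppose $\delta\equiv\theta Y+X\pmod m$ with $1\leq Y\leq t_i$. If $0\leq X\leq s_i$ then $(*)$ holds. If $2s_i\leq X\leq3s_i$ then $(*)$ fails.
\newline
{\em Proof of Claim.} In the first case $j=(J_im+\delta-X-\theta Y)/m$ is an integer, and $j\geq J_i-1-t_i=s_i\geq X$. In the second case suppose that $(*)$ holds with $X',Y'$ in place of $X,Y$. Then $0\leq X'\leq J_i<2s_i$, so $\theta(Y'-Y)\equiv X-X'$ with $0<X-X'\leq 3s_i<m/(3t_i)$. This is impossible if $Y'=Y$, and contradicts Lemma \ref{fib}(ii) otherwise. The claim is proved.

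\vspace{2mm}
\noindent
For $i\geq2$ we have $s_{i-1}\geq 10m/t_i-1\geq3s_i+6m/t_i$. So by Lemma \ref{fib}(i) and the Claim, any interval of length $s_{i-1}$ contains an interval of length $s_i$ on which $(*)$ holds for $i$, and another on which it fails. For $i=1$ two such intervals are given directly by the Claim. Choosing nested intervals, we find for each $S\subseteq[k]$ some $0\leq\delta_S<m$ such that $x_i+(\delta_S,0)\in\Sigma$ iff $i\in S$.

For large $L$ the homomorphism $(x,t)\mapsto x+Lt$ is injective on the union of $\Sigma$ and the set of points $x_i+(\delta_S,0)$. So the image of $\Sigma$ in $\Z$ has VC-dimension at least $k$. It is a translate of a progression of rank $4$ and size at most $(2m+1)^4$.
\end{proof}

We now set up notation for groups of step $2$, to be used here and in the next section. Let $Z$ be an abelian group, let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $\beta:\Z^n\times\Z^n\to Z$ be bilinear with $\beta(e_i,e_i)=0$ for all $i$. Let $G_\beta$ be $\Z^n\times Z$ with the product
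$$(v,z)(v',z')=(v+v',z+z'+\beta(v,v')).$$
This is a group of class at most $2$ in which $Z$ is central. We call the elements $(e_i,0)$ {\em letters}, and write $\beta(x,y)$ for the value of $\beta$ on the basis vectors belonging to letters $x,y$.

A word in the letters is {\em positive} if it involves no inverses. For a positive word, let $[xy]$ be the number of pairs consisting of an occurrence of $x$ and a later occurrence of $y$. The $Z$-coordinate of the word is $\sum_{x,y}[xy]\beta(x,y)$. If a word uses the $i$th letter and its inverse at most $N_i$ times in all, for each $i$, and has first coordinate $(N_1,\dots,N_n)$, then it is positive and uses the $i$th letter exactly $N_i$ times.

\begin{Proposition}\label{threetwo}
For every $k$ there is a nilprogression of rank $3$ and step $2$ with VC-dimension at least $k$.
\end{Proposition}
\begin{proof}
Choose an integer $D\geq 8$ with $(18+8k\ln D)/D<1/(k2^k)$. Take consecutive Fibonacci numbers $\theta<m$ with $m\geq D^{k+1}$, and put $n=\lfloor8m/D\rfloor$ and $B=D^k$.

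We use three letters $a,b,c$, the group $Z=(\Z/m\Z)\times\Z$, and
$$\beta(a,c)=(1,0),\qquad\beta(c,b)=(\theta,0),\qquad\beta(a,b)=(0,1),$$
with $\beta$ zero on the other pairs of letters. Let $P=P(a,b,c;n,B,1)$ and
$$U=\{z\in\Z/m\Z:((n,B,1),(z,n))\in P\}.$$
As $Z$ is central, $\VC(P)\geq\VC(U)$, the latter computed in $\Z/m\Z$.

Consider the positive words with $n$ letters $a$, $B$ letters $b$ and one $c$, in which $[ac]=X$ and $[cb]=Y$. Shuffling on each side of $c$ shows that $[ab]$ takes exactly the values from $XY$ to $XY+X(B-Y)+(n-X)Y$. Hence
$$U=\{X+\theta Y:\ 0\leq X\leq n,\ 0\leq Y\leq B,\ XY\leq n\leq XB+(n-X)Y\}.$$
The last inequality is automatic when $Y\geq1$. Counting the pairs $(X,Y)$ gives
$$|U|\leq n(2+\ln B)+B+1\leq m(18+8k\ln D)/D<m/(k2^k).$$

\noindent
{\em Claim.} Any $k$ translates of $U$ have a common point.
\newline
{\em Proof of Claim.} Put $t_i=D^i$ and $s_i=\lfloor8m/D^{i+1}\rfloor$ for $i\in[k]$. Then $s_it_i\leq n$, so $U$ contains $\{\theta Y,\dots,\theta Y+s_i\}$ for all $1\leq Y\leq t_i$. For $i\geq2$ we have $s_{i-1}\geq7m/t_i\geq s_i+6m/t_i$. By Lemma \ref{fib}(i), every interval of length $s_{i-1}$ therefore has a subinterval of length $s_i$ inside any given translate of $U$. Start with an interval of length $s_1$ in the first translate and continue inductively. The claim is proved.

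\vspace{2mm}
\noindent
Now choose $x_1,\dots,x_k\in\Z/m\Z$ independently and uniformly at random. By the Claim, for each $S\subseteq[k]$ we can choose $y_S$, as a function of $(x_i:i\in S)$ only, such that $y_S+x_i\in U$ for all $i\in S$. If $j\notin S$ then $x_j$ is independent of $y_S$, so $y_S+x_j\in U$ with probability $|U|/m<1/(k2^k)$. There are fewer than $k2^k$ such pairs $(S,j)$. So for some choice of the $x_i$ none of these events occurs, and $\VC(U)\geq k$.
\end{proof}

Theorem \ref{A} follows from Corollary \ref{rank3} and Propositions \ref{twotwo}, \ref{twothree}, \ref{fourone} and \ref{threetwo}.

\section{Nilprogressions in normal form}

The examples of the last section came from relations between the generators which normal form does not allow. In step $1$ such relations are the only obstacle.

\begin{Corollary}\label{abeliannf}
A generalized arithmetic progression of rank $r$ in $C$-normal form has VC-dimension $O_{r,C}(1)$.
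\end{Corollary}
\begin{proof}
The progression is the image of the box $B=\{n\in\Z^r:|n_i|\leq N_i\}$ under a homomorphism. Its kernel $\Lambda$ has no nonzero point with $|n_i|\leq N_i/C$ for all $i$. Cutting the box $\{|n_i|\leq4N_i\}$ into $(8C)^r$ boxes with sides $N_i/C$, we see that it contains at most $(8C)^r$ points of $\Lambda$. Apply Lemma \ref{lift}(ii).
\end{proof}

In step $2$, normal form requires long central generators. These thicken the set of positive words by a large box, so near a corner of that box we can only impose inequalities on the numbers $[xy]$. The point of the next construction is that five inequalities are enough to express division with remainder.

\begin{proof}[Proof of Theorem \ref{B}]
We use five letters $a,b,b',c,d$ and the group $Z=\Z^5$, with standard basis $f_1,\dots,f_5$. Put
$$\beta(d,c)=f_1,\quad\beta(a,c)=-f_2,\quad\beta(d,b)=\beta(d,b')=-f_3,$$
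$$\beta(a,b)=f_4,\quad\beta(a,b')=f_5,$$
and let $\beta$ vanish on the other pairs of letters. The group $G_\beta$ is torsion-free, and the $Z$-coordinate of a positive word $w$ is
$$\ell(w)=\big([dc],\ -[ac],\ -[db]-[db'],\ [ab],\ [ab']\big).$$
Let $u_1,\dots,u_5$ be the letters, and $u_{5+j}=(0,f_j)$.

We first check normal form. A commutator $[u_i^{\pm1},u_j^{\pm1}]$ is trivial unless $i,j\leq 5$, and in that case it is trivial or of the form $u_l^{\pm1}$ with $l\geq6$. This gives the first condition, because the central lengths are $N^2$. The products $u_1^{n_1}\cdots u_{10}^{n_{10}}$ are distinct for all $n\in\Z^{10}$. This gives the second condition and the lower bound on $|P_N|$. In a word using each letter and its inverse at most $N$ times in all, every entry of the $Z$-coordinate has absolute value at most $2N^2$. Hence
$$|P_N|\leq(2N+1)^5(6N^2+1)^5\leq3^5(2N+1)^5(2N^2+1)^5,$$
and $P_N$ is in $243$-normal form.

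Let $U$ be the set of $\zeta\in\Z^5$ such that
$$\big((N,\dots,N),\ \zeta-(N^2,\dots,N^2)\big)\in P_N.$$
Then $\VC(P_N)\geq\VC(U)$. Also $\zeta\in U$ iff there is a positive word $w$, using each letter exactly $N$ times, such that every entry of $\zeta-\ell(w)$ lies in $[0,2N^2]$.

\vspace{2mm}
\noindent
{\em Claim.} Let $0\leq\rho<s\leq N$ and $0\leq t\leq N$ be integers. Then
$$\zeta=(0,\ -sN,\ -N^2,\ t,\ sN+\rho-t)$$
lies in $U$ iff the remainder of $t$ on division by $s$ is at most $\rho$.
\newline
{\em Proof of Claim.} Suppose that $w$ witnesses $\zeta\in U$. The first entry gives $[dc]=0$. So we can write $w=w_1w_2$ with every $c$ in $w_1$ and every $d$ in $w_2$. Let $x$ be the number of letters $a$ in $w_1$, and let $y,y'$ be the numbers of letters $b,b'$ in $w_2$. The second and third entries give
$$sN\leq[ac]\leq xN,\qquad N^2\leq[db]+[db']\leq N(y+y').$$
So $x\geq s$ and $y'\geq N-y$. The last two entries then give
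$$t\geq[ab]\geq xy\geq sy,\qquad sN+\rho-t\geq[ab']\geq xy'\geq s(N-y).$$
Together these say that $0\leq t-sy\leq\rho$.

Conversely, put $y=\lfloor t/s\rfloor$, so $0\leq y\leq N$, and suppose $t-sy\leq\rho$. Let
$$w=b^{N-y}\,(b')^{y}\,a^s\,c^N\,d^N\,b^y\,(b')^{N-y}\,a^{N-s}.$$
Then $\ell(w)=(0,-sN,-N^2,sy,s(N-y))$. So $\zeta-\ell(w)=(0,0,0,t-sy,\rho-(t-sy))$, and all entries lie in $[0,N]$. The claim is proved.

\vspace{2mm}
\noindent
Let $k=\lfloor\log_2N\rfloor$. For $i\in[k]$ and $0\leq t<2^k$ put
$$x_i=(0,\,-2^iN,\,-N^2,\,0,\,2^iN+2^{i-1}-1),\qquad y_t=(0,0,0,t,-t).$$
By the Claim with $s=2^i$ and $\rho=2^{i-1}-1$, we have $x_i+y_t\in U$ iff the binary digit of $t$ of weight $2^{i-1}$ is $0$. So $\VC(U)\geq k$.
\end{proof}

\begin{Remark}
(i) The lower bound holds with any central length $L\geq N$ in place of $N^2$, by the same proof. So multiplying all lengths by a fixed small constant does not restore boundedness.
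\newline
(ii) Given $k$, take $\rho=0$, $s_i=1+i\cdot k!$ for $i\in[k]$, and $N\geq s_1\cdots s_k$. The $s_i$ are pairwise coprime, as in G\"odel's $\beta$-function. Using $t=\prod_{i\in S}s_i$ in the Claim, we see that the translates of $P_N$ cut out every subset of a set $\{gh,gh^2,\dots,gh^k\}$, where $h\neq1$ is central.
\end{Remark}

\section{Commensurable sets of bounded VC-dimension}

In this section we prove Theorem \ref{C}. The plan is to lift the progression to a free nilpotent Lie group, and to find a scale at which the kernel looks like a connected subgroup. At that scale a semialgebraic set can take the place of the progression. Implied constants may depend on $r$ and $s$ throughout.

Let $\nn$ be the free real nilpotent Lie algebra of class $s$ on $X_1,\dots,X_r$, made into a group by the Baker--Campbell--Hausdorff formula. The product is polynomial, the powers of $x$ are the multiples $tx$, and the connected Lie subgroups are the subalgebras. The subgroup $\Gamma$ generated by the $X_i$ is free nilpotent of class $s$.

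Fix a Euclidean norm on $\nn$ with $|X_i|=1$. Given integers $N_1,\dots,N_r\geq1$, let $\sigma$ be the automorphism of $\nn$ with $\sigma X_i=N_iX_i$. Put
$$B(\epsilon)=\{x\in\nn:|\sigma^{-1}x|\leq\epsilon\},\qquad\tilde P=P(X_1,\dots,X_r;N_1,\dots,N_r).$$
The constants in the next lemma do not depend on the $N_i$.

\begin{Lemma}\label{box}
(i) If $\epsilon\leq R$ then $B(\epsilon)^n\subseteq B(O_{n,R}(\epsilon))$.
\newline
(ii) $\tilde P\subseteq B(O(1))$.
\newline
(iii) $\Gamma\cap B(R)\subseteq\tilde P^{O_R(1)}$.
\newline
(iv) $\Gamma\cap B(R)$ is covered by $O_{R,\epsilon}(1)$ left translates of $\Gamma\cap B(\epsilon)$.
\end{Lemma}
\begin{proof}
(i) Apply $\sigma^{-1}$, and note that the product of $n$ elements is a polynomial map vanishing at $0$.

(ii) Give the group the left invariant Riemannian metric induced by the norm. Since $\sigma^{-1}X_i=X_i/N_i$, the set $\sigma^{-1}\tilde P$ lies in the closed ball of radius $r$ around the identity, which is compact.

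(iii) Let $\Gamma_j$ be the lower central series of $\Gamma$. By (i) and (ii) it is enough to show that each $\gamma\in\Gamma_j\cap B(R)$ is congruent modulo $\Gamma_{j+1}$ to an element of $\tilde P^{O_R(1)}$, since we can then divide by this element and repeat.

Write $\gamma\equiv\prod_cc^{n_c}$ modulo $\Gamma_{j+1}$, where $c$ runs over the basic commutators of weight $j$. The component of $\gamma\in\nn$ of degree $j$ is $\sum_c n_c\bar c$, where the corresponding Lie brackets $\bar c$ form a basis of that degree. If $c$ has entries $X_{i_1},\dots,X_{i_j}$, then $\sigma$ multiplies $\bar c$ by $N_{i_1}\cdots N_{i_j}$. So $|n_c|=O_R(N_{i_1}\cdots N_{i_j})$.

Expanding in mixed radix, $n_c$ is a sum of $O_R(1)$ terms $\pm n_1\cdots n_j$ with $0\leq n_l\leq N_{i_l}$. Modulo $\Gamma_{j+1}$, the power $c^{n_1\cdots n_j}$ equals the commutator obtained from $c$ by raising its $l$th entry to the power $n_l$, for each $l$. That commutator lies in $\tilde P^{O(1)}$.

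(iv) Take a neighbourhood $W$ of the identity with $W^{-1}W\subseteq\{|x|\leq\epsilon\}$. By compactness, $O_{R,\epsilon}(1)$ left translates of $W$ cover $\{|x|\leq R\}$. Apply $\sigma$, and pick a point of $\Gamma$ in each of the resulting sets that contains one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $P=P(u;N)H$. By the remarks around Lemma \ref{lift} we may work in $\langle P\rangle/H$ and take preimages at the end, so assume $H$ is trivial. Discarding generators of length $0$, we may assume all $N_i\geq1$. Let $\pi:\Gamma\to\langle P\rangle$ send $X_i$ to $u_i$, and let $\Lambda=\ker\pi$. Then $P=\pi\tilde P$.

Let $E$ be a large constant, depending only on $r$ and $s$. For $\eta>0$ let $S_\eta$ be the subalgebra generated by $\Lambda\cap B(\eta)$. It increases with $\eta$. So among the values $\eta=E^{-2i-1}$, $0\leq i\leq\dim\nn+1$, two consecutive ones give the same subalgebra $S$. In other words there is $\epsilon$ with
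$$E^{-2\dim\nn-2}\leq\epsilon\leq E^{-2},\qquad S=S_{\epsilon/E}=S_{E\epsilon}.$$
We take $E$ large enough that $B(\epsilon)^8\subseteq B(E\epsilon)$, and that the following claim holds.

\vspace{2mm}
\noindent
{\em Claim 1.} $S\subseteq(B(\epsilon)\cap S)(\Lambda\cap S)$.
\newline
{\em Proof of Claim 1.} Let $S^j$ be the lower central series of $S$. The vector space $S^j/S^{j+1}$ is spanned by the group commutators of weight $j$ in elements of $\Lambda\cap B(\epsilon/E)$. Choose a basis $\gamma_1,\dots,\gamma_q$ from among these. By Lemma \ref{box}(i), the $\gamma_l$ lie in $\Lambda\cap B(O(\epsilon/E))$.

If $x\in S^j$ is congruent to $\sum_l t_l\gamma_l$ modulo $S^{j+1}$, then
$$x=\Big(\prod_l\gamma_l^{\,t_l-\lfloor t_l\rfloor}\Big)\,x'\,\Big(\prod_l\gamma_l^{\,\lfloor t_l\rfloor}\Big)\quad\text{with }x'\in S^{j+1}.$$
Repeat this with $x'$. In the end, each $x\in S$ is a product of at most $\dim\nn$ elements of $S\cap B(O(\epsilon/E))$, followed by an element of $\Lambda\cap S$. For $E$ large, Lemma \ref{box}(i) gives the claim.

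\vspace{2mm}
\noindent
Put $T=B(\epsilon)S$. This set is defined in the real field by one formula, depending only on $r$ and $s$, with parameters describing $\sigma$, $\epsilon$ and $S$. By Fact \ref{VC}(iv), $A=\Gamma\cap T$ has VC-dimension $O(1)$ in $\Gamma$. Let $B_0=A\cap B(\epsilon)^2$.

\vspace{2mm}
\noindent
{\em Claim 2.} $A$ and $B_0\Lambda$ have the same intersection with $B_0B_0^{-1}B_0$.
\newline
{\em Proof of Claim 2.} By Claim 1, any $\gamma\in A$ can be written as $bb'\lambda$ with $b\in B(\epsilon)$, $b'\in B(\epsilon)\cap S$ and $\lambda\in\Lambda\cap S$. Then $bb'=\gamma\lambda^{-1}$ lies in $B_0$. So $A\subseteq B_0\Lambda$.

Conversely, suppose $\gamma\in B_0B_0^{-1}B_0$ and $\gamma=b\lambda$ with $b\in B_0$ and $\lambda\in\Lambda$. Then $\lambda\in B(\epsilon)^8\subseteq B(E\epsilon)$, so $\lambda\in S_{E\epsilon}=S$. Hence $\gamma\in TS=T$, and $\gamma\in A$. The claim is proved.

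\vspace{2mm}
\noindent
By Claim 2 and Lemma \ref{lift}(i), $\VC(\pi B_0)=O(1)$. Let $Q=\pi B_0\cap(\pi B_0)^{-1}$. This set is symmetric, and has VC-dimension $O(1)$ by Fact \ref{VC}. Moreover
$$\pi(\Gamma\cap B(\epsilon))\subseteq Q\subseteq Q^2\subseteq\pi(\Gamma\cap B(1)).$$
Lemma \ref{box}(iii) gives $Q\subseteq P^{O(1)}$. As $\epsilon$ is bounded below in terms of $r$ and $s$, parts (ii) and (iv) of that lemma show that $P$ and $Q^2$ are covered by $O(1)$ left translates of $Q$.
\end{proof}

Recall that a {\em $K$-approximate group} is a symmetric set $Q$ containing $1$ such that $Q^2$ is covered by $K$ left translates of $Q$. We use the Breuillard--Green--Tao theorem \cite{BGT}, in the form stated in \cite[Section 1.2]{CP}.

\begin{Fact}\label{bgt}
Let $A$ be a finite nonempty subset of a group with $|A^3|\leq K|A|$. Then $(A\cup A^{-1})^8$ contains a coset nilprogression of rank and step $O_K(1)$, of which $O_K(1)$ left translates cover $A$.
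\end{Fact}

\begin{Corollary}
Let $A$ be a finite nonempty subset of a group with $|A^3|\leq K|A|$. Then there is an $O_K(1)$-approximate group $Q\subseteq(A\cup A^{-1})^{O_K(1)}$ with $\VC(Q)=O_K(1)$, such that $A$ is covered by $O_K(1)$ left translates of $Q$. In particular, every finite approximate group is commensurable with an approximate group of bounded VC-dimension.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{C} to the coset nilprogression given by Fact \ref{bgt}.
\end{proof}

\end{document}
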